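# Optimal multipliers for spinor fields and a converse to the positive commutator estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The positive commutator method of Magdy and Valiente Kroon gives an $L^2$ estimate for a first order spinor equation whenever a certain K-current is positive. We prove a converse. An estimate follows from a square-integrable multiplier if and only if it holds uniformly when the equation is coupled to unitary gauge fields. The constants and boundary terms are the same on both sides of this equivalence, which holds for every valence and needs no causality assumption. We deduce a characterisation of symmetric hyperbolicity. We also obtain unconditional estimates whose constants are suprema over timelike curves and are optimal for the Weyl equation. Finally, for each half-integer spin $s\geq 3/2$, we give an energy bound that follows from a multiplier but from no timelike vector field.

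## 1 Introduction

Massless fields and the curvature of vacuum spacetimes obey first order equations for 2-component spinors. Much of what is known about their solutions comes from multiplying the equation by the conjugate of the unknown and integrating by parts. We write these equations as

$$
\nabla^{AA'}\phi_{A\mathcal A}+(G\phi)^{A'}{}_{\mathcal A}=f^{A'}{}_{\mathcal A},\qquad \mathcal A=A_2\cdots A_m\,\alpha . \tag{1}
$$

Here $\phi$ is symmetric in its $m\geq1$ spinor indices, $\alpha$ refers to an auxiliary bundle $V$ with a connection, and $G$ is a smooth bundle map. A trivial $V$ gives symmetric spinor fields of spin $m/2$. Taking $m=1$ and a spinor bundle for $V$ gives fields of arbitrary valence without symmetries.

Magdy and Valiente Kroon [1] adapted the positive commutator method (see e.g. [2]) to such equations. From a timelike vector field $\varpi^2\tau^a$ they derive a divergence identity whose bulk term is a Hermitian form, the *K-current*. Their Proposition 4 assumes that this form is at least $\mathfrak h|\phi|^2$, that $G$ costs at most $\mathfrak z\|\phi\|^2$, and that $\mathfrak h-\mathfrak z>1$. It concludes that

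$$
(\mathfrak h-\mathfrak z-1)\|\phi\|^2\leq\|\varpi^2f\|^2\quad\text{up to boundary terms.}
$$

Like Friedrichs' theory of symmetric positive systems [3], this is a sufficient condition. It does not say when the condition can be met, whether other multipliers do better, or how far the constant is from the best one. We therefore ask:

*which estimates can be proved with a multiplier, and with what constants?*

A multiplier identity survives when $\phi$ is coupled to a unitary gauge field. Hence the method can only prove estimates that are uniform in that field. *The main result of this article, Theorem 1, is that it proves all such estimates, with no loss in the constants.* One must allow every pointwise multiplier and read positivity in the sense of distributions. Remark 5 shows that the converse is false without the uniformity. Theorem 3 shows that the vector fields of [1] do not suffice.

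Several ingredients come from earlier work. The Hermitian multipliers of Section 2.3 are, when positive, Geroch's hyperbolisations of the spin-$s$ equation [4]. They include the products of vector fields used by Christodoulou and Klainerman [5]. The idea of choosing a spinor first and then solving for the gauge potential is that of Loss and Yau [6]; see [7, 8] for inversions of the Dirac equation. Duality between pointwise inequalities and conserved positive objects appears in Sullivan [9] and in convex relaxations of variational problems [10], which can fail to be sharp [11]. An analogue in control theory is the exactness of scaling tests for time-varying uncertainties [12].

The new step is Lemma 2. It realises *every* positive definite object of the dual problem, exactly, as a field coupled to a gauge potential. We know of no earlier converse of this kind for multiplier estimates.

### Overview of the article

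Section 2 introduces multipliers and gauge couplings. Section 3 proves the main theorem and applies it to hyperbolicity. Section 4 constructs estimates with explicit constants. Section 5 compares general multipliers with vector fields for symmetric spinor fields. Section 6 contains conclusions, and Appendix A proves a minimax lemma.

### Notations and conventions

The spacetime $(\mathcal M,\boldsymbol g)$ has signature $(+---)$ and a spin structure. Spinor conventions follow [13]. We fix a future timelike field $\tau^a$ with $\tau_a\tau^a=2$.

The domain $\mathcal U\subset\mathcal M$ is compact. Its boundary is Lipschitz, and is smooth outside finitely many submanifolds of dimension at most two. The volume element is $d\mu$ and the outward surface element is $\nu_a\,dS$, so that $\int_{\mathcal U}\nabla_aJ^a\,d\mu=\int_{\partial\mathcal U}\nu_aJ^a\,dS$. A field is smooth on $\mathcal U$ if it extends smoothly to a neighbourhood. Inner products are linear in the first argument, and $\|\cdot\|$ is the norm of $L^2(\mathcal U,d\mu)$.

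## 2 Multipliers and gauge couplings

### 2.1 Basic notions

Let $E$ and $F$ be complex vector bundles with Hermitian metrics, and let $\nabla$ be any connection on $E$. We consider operators

$$
P=\sigma^a\nabla_a+G
$$

with smooth coefficients, from sections of $E$ to sections of $F$. The ranks of $E$ and $F$ may differ.

A *multiplier* at $x$ is a linear map $M:E_x\to F_x$ such that $M^*\sigma^a\xi_a$ is Hermitian for every real covector $\xi_a$. We assume throughout that the multipliers at each point form a real vector space of constant dimension, and hence a smooth bundle $\mathcal H$. This holds whenever $\sigma^a$ has constant components in suitable local frames. It therefore holds for (1) and for the $\phi$-$\psi$ system of [1].

The *current* and the *K-current* of a $C^1$ section $M$ of $\mathcal H$ are the Hermitian forms

$$
J^a_M(\phi)=\langle\sigma^a\phi,M\phi\rangle,\qquad K_M(\phi)=-(\nabla_aJ^a_M)(\phi)+2\operatorname{Re}\langle G\phi,M\phi\rangle .
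$$

In $K_M$ the derivative acts only on the coefficients of the form.

### 2.2 Gauge couplings and densities

A *coupling* is a Hermitian bundle $W$ of finite rank with a smooth unitary connection $D$. It defines the operator $P_D=\sigma^a\nabla_a+G$ on sections $\Phi$ of $E\otimes W$, where $\nabla$ now includes $D$. The trivial line bundle gives back $P$. If $\Phi$ has components $\phi_i$ in an orthonormal frame of $W$, we extend any Hermitian form $\mathbf q$ on $E$ by $\mathbf q(\Phi)=\sum_i\mathbf q(\phi_i)$.

A *density* is a smooth Hermitian section $T$ of $E\otimes\bar E$. Using the metric, we also regard it as a self-adjoint endomorphism of $E$. Hermitian forms act linearly on densities through $\mathbf q(\phi\otimes\bar\phi)=\mathbf q(\phi)$. The density of $\Phi$ is

$$
T_\Phi=\sum_i\phi_i\otimes\bar\phi_i\geq0,
$$

so that $\mathbf q(T_\Phi)=\mathbf q(\Phi)$. For any density, define a section $\delta T$ of $\mathcal H^*$ by

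$$
M\cdot\delta T=J^a_M(\nabla_aT)+2\operatorname{Re}\operatorname{tr}(GTM^*).
$$

This expression contains no derivative of $M$. If $M$ is $C^1$, the Leibniz rule gives

$$
M\cdot\delta T=\nabla_a\big(J^a_M(T)\big)+K_M(T). \tag{2}
$$

Now evaluate $\delta T_\Phi$ at a point, in an orthonormal frame of $W$ that is parallel at that point. Since $J^a_M$ is Hermitian, one finds

$$
M\cdot\delta T_\Phi=2\operatorname{Re}\langle P_D\Phi,M\Phi\rangle . \tag{3}
$$

Equations (2) and (3) together form the multiplier identity. The connection $D$ does not appear in (2).

### 2.3 The multipliers of a spinor equation

Let $S^k$ be the bundle of symmetric spinors with $k$ lower unprimed indices. For equation (1) one has $E=S^m\otimes V$.

**Lemma 1.** *The multipliers of (1) are the maps $M_h$ defined by*

$$
\langle f,M_h\phi\rangle=h^{\mathcal A\mathcal A'}f^{A'}{}_{\mathcal A}\,\bar\phi_{A'\mathcal A'},
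$$

*where $h$ is a Hermitian form on $S^{m-1}\otimes V$. The current of $M_h$ is $J_{AA'}=h^{\mathcal A\mathcal A'}\phi_{A\mathcal A}\bar\phi_{A'\mathcal A'}$.*

*Proof.* Let $Z=\operatorname{Hom}(E,S^1)$. Let $Z_0\subset Z$ consist of the maps $\phi\mapsto\phi_{A\mathcal A}\eta^{\mathcal A}$, so that $Z_0\cong(S^{m-1}\otimes V)^*$. For any linear map $M$, the coefficient of the sesquilinear form $\langle\sigma^a\phi,M\psi\rangle$ lies in $Z_0\otimes\bar Z$. If the form is Hermitian, the coefficient also lies in $Z\otimes\bar Z_0$. It is then a Hermitian element $h$ of $Z_0\otimes\bar Z_0$. The form determines $M$, because the elements $\xi_a\sigma^a\phi$ span $F$. Conversely, each $M_h$ has the stated current, which is real. ∎

We write $J_h$ and $K_h$ for the currents of $M_h$. Let $h_\tau$ be the product of $m-1$ factors $\tau^{AA'}$ with a fixed Hermitian metric on $V$. Unless stated otherwise, $|\phi|^2$ and $|f|^2$ are the sums of the squared moduli of all components, in a dyad adapted to $\tau^{AA'}$ and an orthonormal frame of $V$. Then $J_{h_\tau}(\phi)$ is future causal or zero, and

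$$
\tau_aJ^a_{h_\tau}(\phi)=|\phi|^2,\qquad |M_{h_\tau}\phi|=|\phi| . \tag{4}
$$

**Remark 1.** For trivial $V$, the multipliers of [1] are $h=\varpi^2h_\tau$, with $\varpi$ and $\tau$ free. They depend on at most four functions, whereas $\mathcal H$ has rank $m^2$.

## 3 Completeness of the positive commutator method

### 3.1 The main identity

Let $\mathbf a$ and $\mathbf b$ be bounded measurable Hermitian forms on $E$, over $\mathcal U$ and $\partial\mathcal U$ respectively. They may have any signature. We study estimates of the form

$$
\int_{\mathcal U}\mathbf a(\Phi)\,d\mu+\int_{\partial\mathcal U}\mathbf b(\Phi)\,dS\leq\|P_D\Phi\|^2 . \tag{5}
$$

Weights and constants are absorbed into $\mathbf a$, $\mathbf b$ and the metric of $F$. Initial or boundary data correspond to the negative part of $\mathbf b$. The field $\Phi$ is arbitrary and the source is defined to be $P_D\Phi$, so no Buchdahl constraint has to be imposed.

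For $M\in L^2(\mathcal U,\mathcal H)$ and a density $T$, set

$$
\Lambda(M,T)=\int_{\mathcal U}\big(M\cdot\delta T-\operatorname{tr}(MTM^*)-\mathbf a(T)\big)\,d\mu-\int_{\partial\mathcal U}\mathbf b(T)\,dS .
$$

We call $M$ *admissible* if $\Lambda(M,T)\geq0$ for every density $T\geq0$. If $M$ is $C^1$, one can insert (2), integrate by parts and localise $T$. Admissibility is then equivalent to the following inequalities holding almost everywhere, for all $\phi$:

$$
K_M(\phi)\geq\mathbf a(\phi)+|M\phi|^2\ \text{ in }\mathcal U,\qquad \nu_aJ^a_M(\phi)\geq\mathbf b(\phi)\ \text{ on }\partial\mathcal U . \tag{6}
$$

Admissibility is thus the distributional form of the positivity of the K-current.

Inserting (3) into $\Lambda$ and completing the square gives the main identity

$$
\|P_D\Phi\|^2-\int_{\mathcal U}\mathbf a(\Phi)\,d\mu-\int_{\partial\mathcal U}\mathbf b(\Phi)\,dS=\Lambda(M,T_\Phi)+\|P_D\Phi-M\Phi\|^2 . \tag{7}
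$$

### 3.2 Realising a density

We now show that a suitable gauge field makes the last term of (7) vanish.

Let $T$ be a density that is positive definite on $\mathcal U$. Take $W=\bar E$, so that $E\otimes W\cong\operatorname{End}E$ and $F\otimes W\cong\operatorname{Hom}(E,F)$, with the Hilbert–Schmidt norms. The section $\Phi=T^{1/2}$ is smooth and invertible, and $T_\Phi=\Phi\Phi^*=T$.

The bilinear form $\operatorname{Re}\operatorname{tr}(NTM^*)$ is positive definite on $\mathcal H$. Hence there is a unique smooth section $N$ of $\mathcal H$ with

$$
2\operatorname{Re}\operatorname{tr}(NTM^*)=M\cdot\delta T\qquad\text{for all }M\in\mathcal H . \tag{8}
$$

Choose any unitary connection $D_0$ on $W$ and put $R=N\Phi-P_{D_0}\Phi$. By (3) and (8), at each point,

$$
\operatorname{Re}\langle R,M\Phi\rangle=0\qquad\text{for all }M\in\mathcal H . \tag{9}
$$

Changing the unitary connection adds $\Phi X_a$ to $\nabla_a\Phi$, where $X_a$ is an arbitrary one-form with values in the skew-Hermitian endomorphisms of $E$. We must therefore solve the algebraic equation

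$$
\sigma^a\Phi X_a=R . \tag{10}
$$

The left-hand side is a real-linear function of $X$. An element $Y\in\operatorname{Hom}(E,F)$ is real-orthogonal to its range if and only if $\operatorname{Re}\operatorname{tr}(Y^*\sigma^a\Phi X_a)=0$ for all such $X$. This says that $Y^*\sigma^a\xi_a\Phi$ is Hermitian for every real $\xi_a$. Since $\Phi$ is invertible, we can write $Y=M\Phi$. The condition then says that $\Phi^*(M^*\sigma^a\xi_a)\Phi$ is Hermitian, that is, $M\in\mathcal H$.

The range is therefore exactly the orthogonal complement of $\mathcal H\Phi$. It has constant rank, and it contains $R$ by (9). So the solution of (10) of least pointwise norm exists and is smooth. This proves:

**Lemma 2.** *For every positive definite density $T$ there are a smooth section $\Phi$ of $E\otimes\bar E$ and a smooth unitary connection $D$ on $\bar E$ such that*

$$
T_\Phi=T,\qquad P_D\Phi=N\Phi,
$$

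*where $N$ is the multiplier defined by (8).*

### 3.3 The converse

Lemma 2 supplies one multiplier for each density. To obtain a single multiplier for all densities we use the following case of Fan's minimax theorem [14], proved in Appendix A.

**Lemma 3.** *Suppose that for each positive definite density $T$ there is an $M\in L^2(\mathcal U,\mathcal H)$ with $\Lambda(M,T)\geq0$. Then an admissible multiplier exists.*

**Theorem 1.** *For any $P$, $\mathcal U$, $\mathbf a$ and $\mathbf b$ as above, the following are equivalent.*

1. *The estimate (5) holds for every coupling $(W,D)$ and every smooth $\Phi$.*
2. *The estimate (5) holds for $W=\bar E$, every unitary connection $D$ on it and every smooth $\Phi$.*
3. *There is an admissible multiplier $M\in L^2(\mathcal U,\mathcal H)$.*

*Proof.* Statement 3 implies 1 by (7), and 1 contains 2. Assume 2 and let $T$ be positive definite. Take $\Phi$, $D$ and $N$ from Lemma 2, and use (7) with $M=N$. The left-hand side is nonnegative and the last term vanishes, so $\Lambda(N,T)\geq0$. Lemma 3 now gives 3. ∎

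The forms $\mathbf a$ and $\mathbf b$ are the same in all three statements. In particular, the best constant in a gauge-uniform estimate is attained by a multiplier.

**Remark 2.** Give $F$ the metric $\varpi^4|f|^2$ and take $h=\varpi^2h_\tau$, so that $|M_h\phi|=|\phi|$. Up to sign conventions, the hypotheses of [1, Proposition 4] give (6) with $\mathbf a=(\mathfrak h-\mathfrak z-1)|\phi|^2$ and $\mathbf b=\nu_aJ_h^a$. That proposition is thus a case of the implication 3 ⇒ 1.

**Remark 3.** If $E$ is a spinor bundle, so is $\bar E$, and $D$ differs from the Levi-Civita connection by a term of order zero. The test equations in statement 2 are then again spinor equations of the form (1).

### 3.4 Hyperbolicity

Strong well-posedness of a first order system is known to be tied to symmetrisers that depend on the frequency; see [15]. Theorem 1 identifies the estimate that corresponds to symmetrisers independent of the frequency.

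**Corollary 1.** *Let $t$ be a smooth real function. The following are equivalent.*

1. *The interior of $\mathcal U$ carries a smooth multiplier with $M^*\sigma^a\nabla_at>0$. In other words, $P$ has a symmetric hyperbolic reduction $M^*P$ with respect to $t$.*
2. *For each compact subset of the interior there are $C,\lambda_0>0$ such that*
$$
\lambda\|e^{-\lambda t}\Phi\|\leq C\|e^{-\lambda t}P_D\Phi\|
$$
*for all $\lambda\geq\lambda_0$, all couplings and all smooth $\Phi$ supported in that subset.*

*Proof.* Put $P^\lambda=e^{-\lambda t}Pe^{\lambda t}=P+\lambda\sigma^a\nabla_at$. Its K-current is $K_M+2\lambda J^a_M\nabla_at$. Under 1, this is at least a positive multiple of $\lambda|\phi|^2$ on a given compact set, once $\lambda$ is large. Integrating (2) and (3) gives 2.

Assume 2, and let $0\leq\chi\leq1$ be a smooth cut-off supported in the interior. Apply the estimate to $e^{\lambda t}\chi\Phi$. This gives (5) for $P^\lambda$, with $\mathbf b=0$ and

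$$
\mathbf a=\Big(\frac{\lambda^2\chi^2}{2C^2}-c\Big)|\phi|^2,
$$

where $c$ does not depend on $\lambda$ or on the coupling. Theorem 1 gives an admissible multiplier, which we write as $\lambda N_\lambda$. For every $T\geq0$,

$$
\int_{\mathcal U}\Big(\frac{N_\lambda\cdot\delta T}{\lambda}+2J^a_{N_\lambda}(T)\nabla_at\Big)d\mu\geq\int_{\mathcal U}\Big(\Big(\frac{\chi^2}{2C^2}-\frac c{\lambda^2}\Big)\operatorname{tr}T+\operatorname{tr}(N_\lambda TN_\lambda^*)\Big)d\mu .
$$

The choice $T=\mathrm{Id}$ shows that $N_\lambda$ is bounded in $L^2$. By weak lower semicontinuity, a weak limit $N$ as $\lambda\to\infty$ satisfies

$$
2N^*\sigma^a\nabla_at\geq\frac{\chi^2}{2C^2}+N^*N\quad\text{almost everywhere.}
$$

This inequality also bounds $N$ pointwise. Taking limits along the points where it holds, we find a multiplier with $M^*\sigma^a\nabla_at>0$ at every interior point where $\chi>0$. Extend these multipliers locally, vary $\chi$, and patch with a partition of unity. ∎

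## 4 Construction of estimates on causal domains

We return to equation (1). In this section $\mathcal U$ is a *causal domain*: it carries a function with future timelike gradient, and each smooth face of its boundary is spacelike or null. Future timelike vectors point inward on the past faces $\partial_-\mathcal U$ and outward on the future faces $\partial_+\mathcal U$. Write $J^a=J^a_{h_\tau}(\Phi)$ and $f=P_D\Phi$, and define the energies

$$
\mathcal E_\pm=\int_{\partial_\pm\mathcal U}|\nu_aJ^a|\,dS .
$$

### 4.1 Constants defined by timelike curves

Let $\vartheta_a$ be a continuous real covector field such that

$$
K_{h_\tau}(\phi)\geq2\vartheta_aJ^a_{h_\tau}(\phi)\qquad\text{for all }\phi . \tag{11}
$$

This is no restriction: by (4) and compactness, $\vartheta_a=-c\tau_a$ works for large $c$.

Let $\Gamma$ be the set of smooth future timelike curves $\gamma:[0,L_\gamma]\to\mathcal U$, parametrised by $\tau_a\dot\gamma^a=1$, that run through the interior from a smooth point of $\partial_-\mathcal U$ to a smooth point of $\partial_+\mathcal U$. Put

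$$
\Theta_\gamma(r,s)=\exp\Big(-\int_r^s\vartheta_a\dot\gamma^a\Big),\qquad(\mathcal V_\gamma u)(s)=\int_0^s\Theta_\gamma(r,s)u(r)\,dr .
$$

With norms and operator norms taken in $L^2(0,L_\gamma)$, define

$$
\mathfrak A=\sup_\Gamma\Theta_\gamma(0,L_\gamma),\quad \mathfrak A'=\sup_\Gamma\|\Theta_\gamma(\cdot,L_\gamma)\|,\quad \mathfrak B=\sup_\Gamma\|\Theta_\gamma(0,\cdot)\|,\quad \mathfrak B'=\sup_\Gamma\|\mathcal V_\gamma\| .
$$

These constants are finite. Indeed, $\dot\gamma$ ranges over a compact set of causal vectors, and the time function bounds $L_\gamma$.

### 4.2 Integration along the current

Let $X$ be a smooth future timelike field with $\tau_aX^a=1$. The integral curves that meet the singular part of the boundary fill a null set. The remaining ones belong to $\Gamma$. Label them by their initial points $x\in\partial_-\mathcal U$, and write $d\mu=j(s,x)\,ds\,dS(x)$. Then $\partial_sj=j\nabla_aX^a$.

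For a smooth real function $\rho$, put $y=\rho j^{1/2}$. One has

$$
2y\,(\partial_sy+\vartheta_aX^ay)=j\,(\nabla_a+2\vartheta_a)(\rho^2X^a),\qquad\|\rho\|^2=\iint y^2\,ds\,dS . \tag{12}
$$

The fluxes of $\rho^2X$ through $\partial_\mp\mathcal U$ are the integrals over $x$ of $y^2$ at the initial and final points of the curves.

Given $\Phi$ and $\varepsilon>0$, choose

$$
\rho^2=|\Phi|^2+\varepsilon^2,\qquad\rho^2X^a=J^a+\tfrac12\varepsilon^2\tau^a .
$$

This $X$ is smooth and timelike, and $\tau_aX^a=1$. From (2), (3), (4) and (11),

$$
(\nabla_a+2\vartheta_a)(\rho^2X^a)\leq2\rho\,(|f|+c\varepsilon),
$$

where $c$ does not depend on $\varepsilon$. By (12), $\partial_sy+\vartheta_aX^ay\leq u$ with $u=(|f|+c\varepsilon)j^{1/2}$. Hence, along each curve,

$$
0<y(s)\leq\Theta_\gamma(0,s)\,y(0)+(\mathcal V_\gamma u)(s).
$$

Evaluate this at $s=L_\gamma$, or take its $L^2$ norm in $s$. Then take the $L^2$ norm in $x$ and let $\varepsilon\to0$. This gives the two inequalities of the next theorem.

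**Theorem 2.** *On a causal domain, for every $m$, $V$ and $G$, every coupling and every smooth $\Phi$,*

$$
\mathcal E_+^{1/2}\leq\mathfrak A\,\mathcal E_-^{1/2}+\mathfrak A'\|f\|,\qquad\|\Phi\|\leq\mathfrak B\,\mathcal E_-^{1/2}+\mathfrak B'\|f\| . \tag{13}
$$

*For the Weyl equation $\nabla^{AA'}\phi_A+G^{AA'}\phi_A=f^{A'}$, take $\vartheta_a=\operatorname{Re}G_a$. Then none of the four constants can be lowered in a gauge-uniform estimate, even if the others are raised.*

*Proof of optimality.* For the Weyl equation, densities are real vector fields, and the positive definite ones are the future timelike fields. Multipliers are real scalars, (11) is an equality, and $\delta T=(\nabla_a+2\vartheta_a)T^a$.

Apply Lemma 2 to $T=\rho^2X$, with $X$ as above and $\rho>0$ arbitrary. Equation (8) reads $2N\rho^2=\delta T$. We obtain a coupled field with $J=\rho^2X$, $|\Phi|=\rho$ and

$$
|P_D\Phi|=|N|\rho=|X\rho+\beta\rho|,\qquad\beta=\tfrac12\nabla_aX^a+\vartheta_aX^a .
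$$

Thus a gauge-uniform estimate of the form (13) implies the same estimate for positive functions $\rho$, with source $X\rho+\beta\rho$. It extends to all smooth real $\rho$, because $\rho_\varepsilon=(\rho^2+\varepsilon^2)^{1/2}$ satisfies

$$
|X\rho_\varepsilon+\beta\rho_\varepsilon|\leq|X\rho+\beta\rho|+|\beta|\varepsilon .
$$

Fix $\gamma\in\Gamma$. It is embedded, since there is a time function, so we can choose $X$ to extend $\dot\gamma$. Take $\rho=\chi(x)y(s)j^{-1/2}$, where $y$ is any smooth real function and $\int\chi^2dS=1$. Let the support of $\chi$ shrink to $\gamma(0)$. In the limit the estimate holds with

$$
\mathcal E_-^{1/2},\ \ \mathcal E_+^{1/2},\ \ \|\Phi\|,\ \ \|f\|\qquad\text{replaced by}\qquad|y(0)|,\ \ |y(L_\gamma)|,\ \ \|y\|,\ \ \|y'+\vartheta_a\dot\gamma^ay\| .
$$

The choice $y=\Theta_\gamma(0,\cdot)$ shows that $\mathfrak A$ and $\mathfrak B$ cannot be lowered. The choice $y=\mathcal V_\gamma u$, with $u$ smooth and arbitrary, does the same for $\mathfrak A'$ and $\mathfrak B'$. ∎

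**Example 1.** For the Weyl equation with $G=0$, let $L=\sup_\Gamma L_\gamma$. The integration operator on $L^2(0,L)$ has norm $2L/\pi$. The sharp gauge-uniform estimate is therefore

$$
\|\Phi\|\leq\sqrt{L\,\mathcal E_-}+\frac{2L}\pi\|f\| .
$$

**Remark 4.** Burtscher, Grant and LeFloch [16] bound the growth of the Bel–Robinson energy by $\exp\big(3\int\sup\varrho\,dt\big)$. Here $\varrho$ is an optimal pointwise eigenvalue and the supremum is taken over each time slice. For compact slices, taking $\tau$ normal to them and $\vartheta=-\tfrac32\varrho\,dt$ in (13) replaces this factor by $\exp\big(3\sup_\gamma\int_\gamma\varrho\,dt\big)$. The new factor is never larger. The mechanism is related to Alinhac's ghost weight [17].

**Remark 5.** The uniformity in Theorem 1 cannot be dropped. Consider the uncoupled Weyl equation with $G=0$ on the diamond $|t|+|x|\leq R$ in Minkowski space, with $\tau=\sqrt2\,\partial_t$. Here $L=2\sqrt2R$, so $\mathfrak B'=4\sqrt2R/\pi$.

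Two null separated points of the diamond differ in time by at most $R$. Let $f$ be supported in the interior and let $\phi$ be its retarded solution. Duhamel's formula, the strong Huygens principle and conservation of the $L^2$ norm give

$$
\|\phi(t)\|\leq\sqrt2\int_{t-R}^t\|f(s)\|\,ds,
$$

with norms taken on slices of the diamond. Hence $\|\phi\|\leq\sqrt2R\|f\|$.

For a general $\phi$, approximate $f$ in $L^2$ by such sources, subtract their retarded solutions and apply (13) to the difference. This gives

$$
\|\phi\|\leq\sqrt{L\,\mathcal E_-}+\sqrt2R\,\|f\| .
$$

Since $\sqrt2R<\mathfrak B'$, no multiplier proves this estimate.

## 5 Symmetric spinor fields

We now take $V$ trivial and $G=0$, and show that the additional multipliers of Lemma 1 are needed.

### 5.1 The K-current and null geodesics

A Hermitian form on $S^k$ is determined by its values on the spinors $\kappa_A\cdots\kappa_B$. We can therefore identify it with a real homogeneous polynomial of degree $k$ in the null vector $l^a=\kappa^A\bar\kappa^{A'}$. The form is nonnegative exactly when this polynomial is a sum of squared moduli of holomorphic polynomials in $\kappa$. In this notation

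$$
h_\tau=(\tau\cdot l)^{m-1},\qquad\tau_aJ_h^a=(\tau\cdot l)\,h,\qquad K_h=-\frac{dh}{d\lambda}, \tag{14}
$$

where $d/d\lambda$ is the derivative along the affinely parametrised null geodesic with tangent $l$. For $m\geq2$, the multipliers of [1] take the form $h=(\zeta\cdot l)^{m-1}$, with $\zeta$ an arbitrary future timelike field.

Let $(\mathcal N,\boldsymbol k)$ be a closed oriented Riemannian surface, and consider

$$
\mathcal U=[t_0,t_1]\times\mathbb S^1\times\mathcal N,\qquad\boldsymbol g=dt^2-a(t)^2dz^2-\boldsymbol k,\qquad\dot a\geq0 .
$$

The Schwarzschild interior, with its translation coordinate made periodic, is conformal to a metric of this form. There $a=r^{-1}(2\mathsf M/r-1)^{1/2}$, with $\mathsf M$ the mass, and $a$ runs from $0$ to $\infty$.

Set $e_0=\partial_t$, $e_3=a^{-1}\partial_z$ and $\tau=\sqrt2\,e_0$, and let $e_1,e_2$ be orthonormal on $\mathcal N$. Let $\mathcal E(t)$ and $\|f(t)\|^2$ be the integrals of $|\Phi|^2$ and $|f|^2$ over the slice at time $t$.

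### 5.2 A multiplier for half-integer spin

Write $l=\omega e_0+pe_3+l_\perp$. Both $|l_\perp|^2$ and $ap$ are constant along null geodesics. For $m=2n+1$ and $s\in[t_0,t_1]$, define

$$
h_s=2^n\Big(|l_\perp|^2+\frac{a(t)^2}{a(s)^2}\,p^2\Big)^n .
$$

This is a Killing tensor, so $K_{h_s}=0$ by (14). At $t=s$ it equals $h_\tau$. For $t\leq s$ the ratio $a(t)/a(s)$ lies in $[0,1]$, so the norm of $h_s$ relative to $h_\tau$ is at most a constant $c_m$ depending only on $m$. Integrating (2) and (3) over $t_0\leq t\leq s$ gives

$$
\mathcal E(s)\leq c_m\,\mathcal E(t_0)+2\sqrt2\,c_m\int_{t_0}^s\mathcal E(t)^{1/2}\|f(t)\|\,dt .
$$

Taking the supremum over $s$ and solving the resulting quadratic inequality, we obtain

$$
\sup_t\mathcal E(t)^{1/2}\leq C_m\Big(\mathcal E(t_0)^{1/2}+\int_{t_0}^{t_1}\|f(t)\|\,dt\Big). \tag{15}
$$

### 5.3 The loss for vector field multipliers

Let $h=(\zeta\cdot l)^{m-1}$, with $\zeta$ future timelike and $C^1$, and suppose that $K_h\geq0$. By (14),

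$$
K_h=(m-1)(\zeta\cdot l)^{m-2}\,\Pi(l),\qquad\Pi(l)=-l^al^b\nabla_a\zeta_b .
$$

Restrict $\Pi$ to the sphere of null vectors with $\omega=1$. Let $\Pi_{\rm eq}$ be its mean over the equator $p=0$. We claim that

$$
\max|\Pi|\leq c\,\Pi_{\rm eq} \tag{16}
$$

for some $c>1$ depending only on $m$.

To prove this, normalise $\zeta^0=1$ and $\max|\Pi|=1$, and allow $\zeta$ to be causal. The pairs $(\zeta,\Pi)$ for which $(\zeta\cdot l)^{m-2}\Pi$ is a nonnegative form then make up a compact set. For each such pair $\Pi\geq0$ on the sphere. If $\Pi_{\rm eq}=0$, then $(\zeta\cdot l)^{m-2}\Pi$ is a sum of squared moduli of holomorphic polynomials that all vanish on a circle. These polynomials are zero, which contradicts $\max|\Pi|=1$. So $\Pi_{\rm eq}$ has a positive minimum on the compact set, and (16) follows.

Write $\zeta=\zeta^0e_0+\zeta^3e_3+\zeta_\perp$ and $H=\dot a/a$. A direct computation gives

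$$
\Pi_{\rm eq}=-\partial_t\zeta^0+\tfrac12\operatorname{div}_{\boldsymbol k}\zeta_\perp,\qquad\tfrac12\big(\Pi(e_0+e_3)+\Pi(e_0-e_3)\big)=-\partial_t\zeta^0+H\zeta^0+a^{-1}\partial_z\zeta^3 .
$$

Let $w(t)>0$ be the mean of $\zeta^0$ over $\mathbb S^1\times\mathcal N$. Averaging and using (16), we find $-\dot w+Hw\leq-c\,\dot w$. Therefore

$$
w(t_0)\geq w(t_1)\big(a(t_1)/a(t_0)\big)^{1/(c-1)} . \tag{17}
$$

Suppose that $h$ proves $\mathcal E(t_1)\leq C\,\mathcal E(t_0)$ for $f=0$, in the sense that its fluxes satisfy

$$
\tau_aJ^a_h(\phi)\geq|\phi|^2\ \text{ at }t_1,\qquad\tau_aJ^a_h(\phi)\leq C|\phi|^2\ \text{ at }t_0 . \tag{18}
$$

Evaluating (18) at $l=e_0\pm e_3$ gives $w(t_1)\geq\sqrt2$ and $w(t_0)\leq\sqrt2\,C^{1/(m-1)}$. Together with (15) and (17), this proves the following theorem, with $\theta_m=(m-1)/(c-1)$.

**Theorem 3.** *Let $m\geq3$ be odd. There are constants $C_m,\theta_m>0$, depending only on $m$, with the following properties.*

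1. *The estimate (15) holds for every nondecreasing $a$, every coupling and every smooth $\Phi$.*
2. *If a timelike vector field multiplier $h=(\zeta\cdot l)^{m-1}$ satisfies $K_h\geq0$ and (18), then $C\geq\big(a(t_1)/a(t_0)\big)^{\theta_m}$.*

**Remark 6.** Statement 1 is false for even $m$. The bivector $e_0\wedge e_3$ is parallel, and so is its symmetric spinor of valence two. The symmetrised powers of that spinor solve (1) with $f=0$, and their energy is proportional to $a(t)$.

## 6 Conclusions and outlook

The positivity of a K-current, in the sense of distributions, is necessary and sufficient for an $L^2$ estimate that is uniform in the gauge field. Multipliers also give the best constant in every such estimate. For spin $1/2$ these constants are determined by timelike curves. For half-integer spin $s\geq3/2$, the multipliers built from one timelike vector field can lose a power of the scale factor where a general multiplier loses only a constant.

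Two limitations remain. First, Theorem 1 produces a square-integrable multiplier. We have not proved that it can always be replaced by a smooth one at the cost of an arbitrarily small change in the constants. Second, our domains are compact, so the application to spatial infinity proposed in [1] is not carried out here. For that problem, Theorem 1 gives a test on each truncated domain: a proposed weighted estimate has a multiplier exactly when no positive definite density violates it through Lemma 2.

## Appendix A. Proof of Lemma 3

Let $T$ be positive definite on the compact set $\mathcal U$. The function $\Lambda(\cdot,T)$ is concave and continuous on $L^2(\mathcal U,\mathcal H)$, and it tends to $-\infty$ as $\|M\|\to\infty$. It is therefore weakly upper semicontinuous, and its superlevel sets are weakly compact. In particular,

$$
\mathcal C_T=\{M:\Lambda(M,T)\geq0\}
$$

is weakly compact. It is nonempty by hypothesis.

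Given positive definite densities $T_1,\dots,T_k$, consider

$$
\mathcal Z=\{z\in\mathbb R^k:\text{ there is an }M\text{ with }z_i\leq\Lambda(M,T_i)\text{ for all }i\}.
$$

This set is convex by concavity, and closed by the weak compactness just noted. Suppose that $0\notin\mathcal Z$. Then there is a vector $c\neq0$ with $\sup_{z\in\mathcal Z}c\cdot z<0$. Each $c_i$ is nonnegative, because $\mathcal Z$ is stable under decreasing any coordinate. Since $\Lambda$ is linear in $T$, it follows that

$$
\Lambda\Big(M,\sum_ic_iT_i\Big)<0\qquad\text{for all }M .
$$

The density $\sum_ic_iT_i$ is positive definite, so this contradicts the hypothesis. Hence $0\in\mathcal Z$, which means that $\mathcal C_{T_1},\dots,\mathcal C_{T_k}$ have a common point.

By compactness, some $M$ belongs to every $\mathcal C_T$. If $T\geq0$, then $\Lambda(M,T+\varepsilon\,\mathrm{Id})\geq0$ for all $\varepsilon>0$. Letting $\varepsilon\to0$ shows that $M$ is admissible. ∎

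## References

[1] M. Magdy and J. A. Valiente Kroon, The space spinor formalism and estimates for spinor fields, arXiv:2512.20768.

[2] P. Hintz and A. Vasy, Stability of Minkowski space and polyhomogeneity of the metric, *Ann. PDE* 6 (2020), 2.

[3] K. O. Friedrichs, Symmetric positive linear differential equations, *Comm. Pure Appl. Math.* 11 (1958), 333–418.

[4] R. Geroch, Partial differential equations of physics, arXiv:gr-qc/9602055.

[5] D. Christodoulou and S. Klainerman, *The global nonlinear stability of the Minkowski space*, Princeton University Press, 1993.

[6] M. Loss and H.-T. Yau, Stability of Coulomb systems with magnetic fields III. Zero energy bound states of the Pauli operator, *Comm. Math. Phys.* 104 (1986), 283–290.

[7] H. S. Booth, G. Legg and P. D. Jarvis, Algebraic solution for the vector potential in the Dirac equation, arXiv:hep-th/0104216.

[8] S. M. Inglis and P. D. Jarvis, Algebraic inversion of the Dirac equation for the vector potential in the non-abelian case, arXiv:1207.2176.

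[9] D. Sullivan, Cycles for the dynamical study of foliated manifolds and complex manifolds, *Invent. Math.* 36 (1976), 225–255.

[10] A. Chernyavsky, J. J. Bramburger, G. Fantuzzi and D. Goluskin, Convex relaxations of integral variational problems: pointwise dual relaxation and sum-of-squares optimization, arXiv:2110.03079.

[11] G. Fantuzzi and I. Tobasco, Sharpness and non-sharpness of occupation measure bounds for integral variational problems, arXiv:2207.13570.

[12] A. Megretski and S. Treil, Power distribution inequalities in optimization and robustness of uncertain systems, *J. Math. Systems Estim. Control* 3 (1993), 301–319.

[13] R. Penrose and W. Rindler, *Spinors and space-time*, Vol. 1, Cambridge University Press, 1984.

[14] K. Fan, Minimax theorems, *Proc. Nat. Acad. Sci. USA* 39 (1953), 42–47.

[15] G. Métivier, $L^2$ well-posed Cauchy problems and symmetrizability of first order systems, *J. Éc. polytech. Math.* 1 (2014), 39–70.

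[16] A. Y. Burtscher, J. D. E. Grant and P. G. LeFloch, New energy inequalities for tensorial wave equations on spacetimes that satisfy a one-sided bound, arXiv:1105.0168.

[17] S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, *Invent. Math.* 145 (2001), 597–618.
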